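\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}
\newcommand{\lp}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Length-Constrained Network Design in Planar and Minor-Free Digraphs without Length Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In length-constrained network design, edges have costs and lengths, and one seeks a cheapest subgraph that joins each of $k$ given pairs by a path of length at most $h$. Recent algorithms achieve polylogarithmic approximation ratios in planar digraphs, but they are \emph{bicriteria}: their paths may be longer than $h$. We show that this violation can be avoided in the single-source problem, and that it cannot be avoided in the multicommodity problem.

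For Length-Constrained Directed Steiner Tree we give a deterministic polynomial-time $O(\log^2k\log\log k)$-approximation that meets the length bound \emph{exactly}. It allows arbitrary lengths, is competitive with the natural LP relaxation, and works in every class of digraphs that excludes a fixed minor. In particular, length-constrained MST has a true polylogarithmic approximation in planar graphs. For Length-Constrained Steiner Forest, directed or undirected, we show that an exact length bound rules out every polylogarithmic ratio in planar graphs unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

\emph{Directed Steiner Tree} (DST) and \emph{Directed Steiner Forest} (DSF) are the basic connectivity problems in a digraph $G=(V,E)$ with edge costs $c\ge0$. In DST one must connect a root $s$ to a set $S\subseteq V\setminus\{s\}$ of $k$ terminals as cheaply as possible. In DSF one must connect $k$ ordered pairs. Their \emph{length-constrained} versions, LC-DST and LC-DSF, add edge lengths $\ell\ge0$ and a bound $h$. A connection now counts only if it has length at most $h$.

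Both problems are difficult in general graphs. For DST, an $O(k^\eps)$-approximation is known in polynomial time and a polylogarithmic one in quasi-polynomial time \cite{Zel,Cha,GLL}. Its natural LP has a polynomial integrality gap \cite{ZK,LL}. DSF is as hard as Label Cover \cite{DK}. Planarity helps a great deal. Planar DST has an $O(\log k)$-approximation \cite{FM} and integrality gap $O(\log^2k)$ \cite{CJKZZ}, and planar DSF has an $O(\log^6k)$-approximation \cite{CJ25}.

Chekuri and Jain \cite{CJ26} asked whether polylogarithmic ratios in planar digraphs survive the addition of length constraints. They showed that the ratios survive if paths may have length $O(h\log k)$. Hershkowitz, Huang, Jain and Korimilli \cite{HHJK} reduced this to $(1+\eps)h$ for LC-DST and $(6+\eps)h$ for LC-DSF, with ratios proportional to $1/\eps$. None of these algorithms is guaranteed to return a feasible solution. To our knowledge, the best polynomial-time ratio for planar LC-DST itself, as a function of $k$, has remained the $O(k^\eps)$ inherited from general graphs. This is so even for spanning trees in undirected planar graphs. We answer the question for both problems with the length bound left intact.

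\subsection{Our Results}

\begin{definition}
An algorithm has \emph{length slack} $\beta$ if it joins every demand pair by a path of length at most $\beta h$. It is a \emph{true} approximation if $\beta=1$. A digraph is \emph{$K_r$-minor-free} if its underlying undirected graph is.
\end{definition}

Our main result is a true approximation for LC-DST. Lengths may be arbitrary nonnegative rationals, and each terminal $t$ may have its own bound $h_t$. We write $\lp$ for the value of the natural relaxation, given in Section~\ref{sec:lp}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a feasible LC-DST instance on a $K_r$-minor-free digraph, returns a subgraph of cost
\[
O\big(r^6\log^{3/2}r\cdot\log^2k\,\log\log k\big)\cdot\lp
\]
that contains an $s$-$t$ path of length at most $h_t$ for every terminal $t$. In particular, LC-DST has a true $O(\log^2k\log\log k)$-approximation in planar digraphs.
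\end{theorem}

The ratio is within a factor $O(\log\log k)$ of the planar integrality gap bound of \cite{CJKZZ}, which has no length constraints. The algorithm needs neither an embedding nor the value of $r$. A polynomial dependence on $r$ is unavoidable relative to $\lp$, because $n$-vertex digraphs can have integrality gap $n^{\Omega(1)}$ \cite{LL}.

The multicommodity problem behaves in the opposite way. Here $n$ is the number of vertices.

\begin{theorem}\label{thm:hard}
Fix $a,\eps>0$. LC-DSF in planar acyclic digraphs with unit lengths has no polynomial-time true $\log^an$-approximation unless $\mathrm P=\mathrm{NP}$. It has no polynomial-time true $2^{\log^{1-\eps}n}$-approximation unless $\mathrm{NP}$ has quasi-polynomial-time algorithms. The same holds for Length-Constrained Steiner Forest in undirected planar graphs.
\end{theorem}

Thus the planar forest algorithms of \cite{CJ26,HHJK} need some length slack.

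\subsubsection{Extensions}

The following consequences are proved in Section~\ref{sec:cor}.

\begin{corollary}\label{cor:ext}
In graphs excluding a fixed minor, each of the following problems has a true $O(\log^2k\log\log k)$-approximation, where $k=n$ for spanning problems.
\begin{enumerate}
\item Undirected length-constrained Steiner tree and length-constrained MST.
\item Minimum-cost spanning tree with a given bound on its hop diameter.
\item Directed single-source buy-at-bulk in the cost-distance form: given demands $\delta_t\ge0$, minimize $c(F)+\sum_t\delta_t\,\ell_F(s,t)$, where $\ell_F$ denotes distance in $F$.
\end{enumerate}
\end{corollary}

\subsection{Technical Overview}

\mypara{Why separators lose length.} The earlier planar algorithms buy a few root paths that form a balanced separator \cite{Tho}, and then recurse. A terminal whose path crosses the separator is rerouted through it. The separator may reach the crossing later than the terminal's own path did. Shortcuts can make this delay small \cite{HH26,HHJK}, but their cost grows as the permitted delay shrinks. We use no separator.

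\mypara{Overtaking.} Suppose two paths from the root meet at a vertex. One of them, say $Q$, arrives no later than the other, say $P$. Once $Q$ is bought, the part of $P$ before the meeting point is no longer needed, and $P$ suffers no delay. We say that $Q$ \emph{overtakes} $P$. We cannot choose which of the two paths is faster. Still, if many pairs of LP flow paths meet near their ends, then by averaging some single path overtakes a lot of flow near its end.

\mypara{A crossing lemma.} It remains to show that many pairs meet. A cheap LP solution forces many terminals to share edges. In a general graph this is not enough: each shared edge may carry so little flow that two random paths are almost always disjoint. We show that such thin sharing creates a large clique minor. We pack the flow into bundles, each consisting of paths to several terminals through a common vertex. If meetings were rare, a random sample of bundles would draw a dense bipartite graph in $G$ with no two independent edges meeting. An excluded minor forbids this.

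The algorithm uses this lemma to halve the unpaid cost of the flow paths in each of $O(\log k)$ phases. In each phase it discards the paths that it fails to shorten. A potential function ensures that no terminal loses all of its flow.

\mypara{Hardness of the forest problem.} Paths with different sources have no common clock, so overtaking fails. We draw a Label Cover instance with straight segments, and let length be a convex function of slope. An exact bound then confines each demand to a single slope, which makes crossings useless. An arbitrary constraint is encoded with parallel segments by making many copies of each label.

\subsection{Related Work}

\mypara{Length-Constrained Network Design.} In general undirected graphs, length-constrained Steiner tree has ratio $O(\log n)$ with slack $O(\log n)$ \cite{Mar}. Hershkowitz and Huang \cite{HH26} obtained ratio $O(\log^{1+\eps}n)$ with slack $1+\eps$ in undirected planar graphs. With slack $O(\log k)$, Chekuri and Jain \cite{CJ26} obtained ratio $O(\log k)$ for planar LC-DST, ratio $O(\log^2k)$ against its LP, and ratio $O(\log^6k)$ for planar LC-DSF.

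The closest result to Theorem~\ref{thm:main} is the LP-competitive ratio $O(\eps^{-1}\log^2k)$ with slack $1+\eps$ for planar LC-DST \cite{HHJK}. For integer lengths it gives a true $O(h\log^2k)$-approximation. That paper also obtains slack $1+\eps$ for undirected planar forests, and proves Label Cover hardness for slack below $3$ in general undirected graphs. The bicriteria ratios above for planar trees are smaller than ours, and we leave open whether a true $O(\log k)$-approximation exists.

\mypara{Crossings and Minors.} Our crossing lemma follows the well-known sampling proof of the crossing number inequality \cite{ACNS,Lei}. Biswal, Lee and Rao \cite{BLR} used this type of argument to force intersections among flow paths in minor-free graphs. Lemma~\ref{lem:draw} is a version of an observation used there and by Korhonen and Lokshtanov \cite{KL}. Our potential function is a pessimistic estimator in the style of Raghavan \cite{Rag}. Straight lines that force unique shortest paths are familiar from lower bounds for distance preservers \cite{CE}.

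\section{Preliminaries}

\subsection{Notation}

Paths are simple, and may consist of one vertex. For a path or edge set $F$, we write $c(F)$ and $\ell(F)$ for its total cost and length. We write $\ell_F(s,v)$ for the least length of an $s$-$v$ path in $F$, which is $\infty$ if there is none. If a path $P$ starts at $s$ and contains $v$, then $\ell_P(s,v)$ is the length of its prefix up to $v$.

\subsection{The LP Relaxation}\label{sec:lp}

Let $\calP_t$ be the set of $s$-$t$ paths of length at most $h_t$. We use the path relaxation from \cite{CJ26}:
\begin{equation}\tag{LP}\label{LP}
\begin{aligned}
\min\ \sum_{e\in E}c(e)x_e\quad\text{s.t.}\quad
\sum_{P\in\calP_t}f_P&=1&&\forall t\in S,\\
\sum_{P\in\calP_t:\,e\in P}f_P&\le x_e&&\forall t\in S,\ e\in E,\\
x,f&\ge0.
\end{aligned}
\end{equation}
Separation for the dual is the restricted shortest path problem. That problem has an FPTAS which approximates the cost and obeys the length bound exactly \cite{Has,LR}. The ellipsoid method with approximate separation \cite{CV} therefore finds, in polynomial time, a feasible solution of (\ref{LP}) with value $O(\lp)$ and polynomially many nonzero variables.

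\subsection{Excluded Minors}

Kostochka \cite{Kos} and Thomason \cite{Thom} proved that, for an absolute constant $C$, every simple graph of average degree at least $Cp\sqrt{\log p}$ has a $K_p$ minor. Given $r\ge2$, we fix an integer $\kappa\ge2$ with $\kappa=O(r^2\sqrt{\log r})$ such that average degree at least $\kappa$ forces a $K_{r^2}$ minor.

A \emph{drawing} of a simple graph $\Gamma$ in $G$ maps each vertex of $\Gamma$ to a vertex of $G$, not necessarily injectively. It maps each edge to a path between the images of its ends, ignoring directions. The drawing is \emph{clean} if edges without a common endpoint are mapped to vertex-disjoint paths.

\begin{lemma}\label{lem:draw}
If $\Gamma$ has a clean drawing in a $K_r$-minor-free graph $G$, then its average degree is less than $\kappa$.
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ has a $K_{r^2}$ minor. Call its branch sets $B_{ij}$ for $i,j\in[r]$, and let $B_i=\bigcup_jB_{ij}$. Each $\Gamma[B_i]$ is connected and has an edge. Let $R_i$ be the union of the paths that draw the edges of $\Gamma[B_i]$. Then $R_i$ is connected and contains the image of $B_i$. Since the drawing is clean, the $R_i$ are pairwise vertex-disjoint.

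For $i<j$, choose an edge $e_{ij}$ between $B_{ij}$ and $B_{ji}$. No two chosen edges share an endpoint, so their paths are pairwise disjoint. The path of $e_{ij}$ meets $R_i$ and $R_j$ and avoids every other $R_l$. It therefore has a subpath from $R_i$ to $R_j$ whose interior avoids $R_1,\dots,R_r$. These subpaths and the sets $R_i$ form a $K_r$ minor of $G$, a contradiction.
\end{proof}

\section{Length-Constrained Directed Steiner Tree}

By Section~\ref{sec:lp}, Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:round}
Let $G$ be $K_r$-minor-free, and let $(x,f)$ be a feasible solution of (\ref{LP}) of value $X$, given by its nonzero variables. In deterministic polynomial time one can find $F\subseteq E$ with $\ell_F(s,t)\le h_t$ for all $t\in S$ and $c(F)=O(\kappa^3\log^2k\log\log k)\cdot X$.
\end{theorem}

From now on $\calP_t$ contains only the paths with $f_P>0$. The LP constraints give
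\begin{equation}\label{eq:avg}
\sum_{P\in\calP_t}f_P\,c(P)\le X\qquad\text{for every }t\in S.
\end{equation}
If $X=0$, we return one path from each $\calP_t$. So assume $X>0$.

\subsection{The Rounding Algorithm}

The algorithm maintains a growing set $F$ of bought edges. A vertex $v$ of a path $P\in\calP_t$ is \emph{on time for $P$} if $\ell_F(s,v)\le\ell_P(s,v)$. The root is always on time. The \emph{residual} of $P$ is the suffix that starts at its last on-time vertex, and $\res(P)$ is the cost of this suffix. As $F$ grows, $\res(P)$ can only decrease.

To \emph{buy} $P$ is to add its residual to $F$. This costs at most $\res(P)$, and it makes every vertex of the residual on time for $P$. In particular, afterwards $\ell_F(s,t)\le\ell(P)\le h_t$.

Some paths are permanently \emph{discarded}, and the others are \emph{live}. The algorithm runs in phases, each with a threshold $\rho$. During a phase, a live path is \emph{heavy} if $\res(P)>\rho/2$. Let $z_t$ be the total flow on the discarded paths of $\calP_t$, and let $y_t$ be the total flow on its heavy paths. Thus $z_t+y_t\le1$. Define
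\[
J=\lceil\log_2k\rceil+1,\qquad A=7J,\qquad
\Psi=\sum_{t\in S}(1+z_t)^A,\qquad
\Phi=\sum_{t\in S}(1+z_t+y_t)^A.
\]
Note that $\Phi$ is the value $\Psi$ would take if all heavy paths were discarded.

\begin{algorithm}[h]
\caption{Rounding a solution $(x,f)$ of value $X$}\label{alg}
\begin{algorithmic}
\State $F\gets\emptyset$; discard every path $P$ with $c(P)>2X$
\For{$j=0,\dots,J-1$}
  \State $\rho\gets2X/2^j$
  \While{$\Phi>3\Psi$}
    \State buy the heavy path whose purchase leaves $\Phi$ smallest
  \EndWhile
  \State discard all heavy paths
\EndFor
\State for each $t\in S$, buy one live path of $\calP_t$
\State \Return $F$
\end{algorithmic}
\end{algorithm}

The discarding steps maintain the following invariant: \emph{throughout a phase with threshold $\rho$, every live path has $\res(P)\le\rho$}. After the last phase, every live path has $\res(P)\le2X/2^J\le X/k$.

\begin{lemma}\label{lem:time}
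Algorithm~\ref{alg} runs in polynomial time.
\end{lemma}
\begin{proof}
If $\Phi>3\Psi$, then a heavy path exists. A bought path has residual cost $0$ and is never heavy again. So the number of iterations is at most the number of paths. Residuals are found by shortest path computations in $F$. Finally, $\Phi$ and $\Psi$ are rationals of polynomial size.
\end{proof}

\begin{lemma}\label{lem:feas}
Every terminal has a live path after the last phase. Hence the output satisfies $\ell_F(s,t)\le h_t$ for all $t\in S$.
\end{lemma}
\begin{proof}
By (\ref{eq:avg}) and Markov's inequality, $z_t\le1/2$ before the first phase. At that point $\Psi\le k(3/2)^A$. Each phase multiplies $\Psi$ by at most $3$. Since $k\le2^J$ and $(4/3)^7>6$, at the end
\[
\Psi\le6^J(3/2)^A<(4/3)^A(3/2)^A=2^A.
\]
So $z_t<1$ for every $t$.
\end{proof}

\subsection{Existence of a Good Path}

This is the only part of the analysis that uses the excluded minor. Fix a moment in a phase with threshold $\rho$.

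The \emph{tail} $T(P)$ of a heavy path $P$ is its longest suffix of cost at most $\rho/2$. Since $\res(P)>\rho/2$, the tail is a proper suffix of the residual. The edges of $P$ that enter a vertex of $T(P)$ are the edges of the tail and the edge just before it. By maximality of the tail,
\begin{equation}\label{eq:tail}
\sum_{(u,v)\in P:\ v\in T(P)}c(u,v)>\rho/2.
\end{equation}

Two heavy paths $P,Q$, possibly equal, \emph{meet} if their tails share a vertex. We say that $Q$ \emph{overtakes} $P$ if some vertex $v$ of both tails has $\ell_Q(s,v)\le\ell_P(s,v)$.

\begin{claim}\label{clm:over}
If $P$ and $Q$ meet, then at least one of them overtakes the other. If $Q$ overtakes $P$, then $P$ is no longer heavy after $Q$ is bought.
\end{claim}
\begin{proof}
For the first statement, compare the two prefix lengths at a common vertex of the tails. For the second, let $v$ be as in the definition. It lies on the residual of $Q$, so after the purchase $\ell_F(s,v)\le\ell_Q(s,v)\le\ell_P(s,v)$. Thus $v\in T(P)$ is on time for $P$, and $\res(P)\le\rho/2$.
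\end{proof}

Let $\Delta_t(Q)$ be the total flow on the heavy paths of $\calP_t$ that $Q$ overtakes. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:good}
Let $w_t\ge0$ be weights on the terminals with $\sum_tw_ty_t>0$. Then some heavy path $Q$ satisfies
\[
\sum_tw_t\,\Delta_t(Q)\ \ge\ \frac{\rho}{256\kappa^3X}\cdot\frac{\big(\sum_tw_ty_t\big)^2}{\sum_tw_t}.
\]
\end{lemma}

We first show that many pairs of paths meet. For terminals $t,t'$, let $I(t,t')$ be the sum of $f_Pf_Q$ over all heavy $P\in\calP_t$ and $Q\in\calP_{t'}$ that meet.

\begin{lemma}[Crossing lemma]\label{lem:cross}
For all terminals $t_1,\dots,t_N$, not necessarily distinct, and all $\lambda>0$,
\[
\frac{\lambda}{\kappa}\Big(\sum_{i=1}^Ny_{t_i}-\frac{2\kappa X}{\rho}\Big)-\lambda^2\sum_{i\ne j}I(t_i,t_j)\ \le\ N,
\]
where the last sum is over ordered pairs.
\end{lemma}
\begin{proof}
An \emph{item} is a pair $(i,P)$ with $i\in[N]$ and $P\in\calP_{t_i}$ heavy. Its \emph{index} is $i$ and its \emph{capacity} is $f_P$. A \emph{bundle} is a set $B$ of $\kappa$ items with distinct indices whose tails all contain a common vertex. Fix one such vertex $v_B$ for each bundle.

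\emph{Packing bundles.} While some bundle $B$ has positive remaining capacity on all its items, let $m_B$ be the least of these capacities, and subtract $m_B$ from each of them. Every step exhausts an item, so the process ends and no bundle is chosen twice. Set $m_B=0$ for the bundles never chosen. Let $M=\sum_Bm_B$, and let $g(i,P)$ be the capacity of $(i,P)$ that remains.

Consider an edge $e=(u,v)$. The items with $g(i,P)>0$ and $v\in T(P)$ have fewer than $\kappa$ distinct indices, since otherwise the process would continue. For each index, the items whose path uses $e$ have total capacity at most $x_e$. Together with (\ref{eq:tail}), this gives
\[
\frac\rho2\sum_{(i,P)}g(i,P)\ \le\ \sum_{e=(u,v)}c(e)\sum_{(i,P):\ e\in P,\ v\in T(P)}g(i,P)\ \le\ \kappa X.
\]
The total capacity was $\sum_iy_{t_i}$, and the bundles used $\kappa M$ of it. Therefore
\begin{equation}\label{eq:M}
\kappa M\ \ge\ \sum_iy_{t_i}-\frac{2\kappa X}{\rho}.
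\end{equation}

\emph{Sampling bundles.} Independently for each bundle $B$, take a Poisson number of copies of $B$ with mean $\lambda m_B$. The expected number of copies is $\lambda M$. Two different copies \emph{conflict} if one contains an item $(i,P)$ and the other contains an item $(j,Q)$ such that $i\ne j$ and $P,Q$ meet.

For bundles $B,B'$, the expected number of ordered pairs of different copies, the first of $B$ and the second of $B'$, is $\lambda^2m_Bm_{B'}$. This also holds for $B=B'$, because the counts are Poisson. Moreover, $\sum_{B\ni(i,P)}m_B\le f_P$ for every item. Summing over pairs of items shows that the expected number of conflicts is at most $\lambda^2\sum_{i\ne j}I(t_i,t_j)$. Delete one copy from each conflicting pair, and let $Z$ be the number of copies left. Then
\begin{equation}\label{eq:Z}
\mathbb E[Z]\ \ge\ \lambda M-\lambda^2\sum_{i\ne j}I(t_i,t_j).
\end{equation}

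\emph{Using the excluded minor.} Let $\Gamma$ be the simple bipartite graph whose sides are $[N]$ and the $Z$ remaining copies, with each copy adjacent to its $\kappa$ indices. Map index $i$ to $t_i$, and map a copy of $B$ to $v_B$. Draw the edge corresponding to $(i,P)\in B$ along $T(P)$, from $v_B$ to $t_i$.

Two edges of $\Gamma$ without a common endpoint have different indices and belong to different copies. These copies do not conflict, so the two tails are disjoint. Hence the drawing is clean. Lemma~\ref{lem:draw} gives $2\kappa Z/(N+Z)<\kappa$, that is, $Z<N$. This holds for every outcome, and the lemma follows from (\ref{eq:M}) and (\ref{eq:Z}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Both sides scale linearly with $w$, so assume $\sum_tw_t=1$. Let $y=\sum_tw_ty_t\in(0,1]$, and set
\[
N=\Big\lceil\frac{4\kappa X}{\rho y}\Big\rceil,\qquad\lambda=\frac{4\kappa}{y},\qquad\bar I=\sum_{t,t'}w_tw_{t'}I(t,t').
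\]
Since $\rho\le2X$, we have $N\le8\kappa X/(\rho y)$.

Draw $t_1,\dots,t_N$ independently from $w$, and take expectations in Lemma~\ref{lem:cross}. As $2\kappa X/\rho\le Ny/2$, the first term has expectation at least $(\lambda/\kappa)(Ny/2)=2N$. The subtracted term has expectation at most $\lambda^2N^2\bar I$. Hence
\[
\bar I\ \ge\ \frac1{\lambda^2N}\ \ge\ \frac{\rho y^3}{128\kappa^3X}.
\]

Give each heavy path $P\in\calP_t$ the mass $\mu(P)=w_tf_P$. The total mass is $y$, and $\bar I$ is the sum of $\mu(P)\mu(Q)$ over ordered pairs that meet. By Claim~\ref{clm:over} and symmetry, the pairs in which $Q$ overtakes $P$ contribute at least $\bar I/2$. In other words,
\[
\sum_Q\mu(Q)\sum_tw_t\,\Delta_t(Q)\ \ge\ \bar I/2.
\]
So some heavy $Q$ has $\sum_tw_t\Delta_t(Q)\ge\bar I/(2y)\ge\rho y^2/(256\kappa^3X)$.
\end{proof}

\subsection{Bounding the Cost}

\begin{lemma}\label{lem:cost}
The edges bought in one phase cost $O(\kappa^3A\log A)\cdot X$.
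\end{lemma}
\begin{proof}
The value $\Psi$ is fixed during the while loop. Let
\[
D=\ln(\Phi/\Psi),\qquad\theta=\frac{\rho}{1536\kappa^3AX}.
\]
We always have $D\le A\ln2<A$, and $D>\ln3>1$ at the start of each iteration. We show that each iteration multiplies $D$ by at most $1-\theta$.

Write $a_t=(1+z_t)^A$ and $b_t=(1+z_t+y_t)^A$, so that $b_t\le e^{Ay_t}a_t$. Let $S'$ be the set of terminals with $y_t\ge D/(2A)$. The terminals outside $S'$ contribute at most $(e^{D/2}-1)\Psi$ to $\sum_t(b_t-a_t)=\Phi-\Psi$. Thus
\[
U:=\sum_{t\in S'}(b_t-a_t)\ \ge\ \Phi-e^{D/2}\Psi\ =\ (1-e^{-D/2})\Phi\ \ge\ \Phi/3.
\]
Set $w_t=(b_t-a_t)/y_t$ for $t\in S'$, and $w_t=0$ otherwise. Then $\sum_tw_ty_t=U$ and $\sum_tw_t\le2AU/D$. Lemma~\ref{lem:good} gives a heavy path $Q$ with
\[
\sum_tw_t\,\Delta_t(Q)\ \ge\ \frac{\rho}{256\kappa^3X}\cdot\frac{UD}{2A}\ \ge\ \theta D\Phi.
\]

By Claim~\ref{clm:over}, buying $Q$ lowers each $y_t$ by at least $\Delta_t(Q)$. For $t\in S'$, the convex function $y\mapsto(1+z_t+y)^A$ lies below its chord on $[0,y_t]$, and this chord has slope $w_t$. So each $b_t$ drops by at least $w_t\Delta_t(Q)$. The algorithm's choice is at least as good as $Q$. Hence the new value of $\Phi$ is at most $(1-\theta D)\Phi$, and the new value of $D$ is at most $D-\theta D$.

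It follows that the loop has at most $1+(\ln A)/\theta$ iterations. By the invariant, each costs at most $\rho\le2X$. The total is at most $2X+1536\kappa^3A(\ln A)X$.
\end{proof}

There are $J=O(\log k)$ phases, and $A=O(\log k)$. The final purchases cost at most $k\cdot X/k=X$. Lemmas~\ref{lem:time}, \ref{lem:feas} and \ref{lem:cost} therefore prove Theorem~\ref{thm:round}, and with it Theorem~\ref{thm:main}.

\subsection{Consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For (1), replace each edge by two opposite arcs. Some optimal solution is a tree, and orienting it away from the root gives a directed solution of the same cost. Apply Theorem~\ref{thm:main}, forget directions, and return a shortest-length tree from the root.

For (2), a tree has hop diameter at most $2a$ exactly when all its vertices are within $a$ hops of one vertex. A tree with an edge has hop diameter at most $2a+1$ exactly when all its vertices are within $a$ hops of one edge. Try every vertex, or every edge, as the center. In the second case, buy the edge and contract it, which keeps the minor excluded. Then apply (1).

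For (3), allow all $s$-$t$ paths in (\ref{LP}), and add $\sum_t\delta_tL_t$ to the objective, where $L_t$ is the average length of the flow to $t$. This relaxation has a polynomial-size formulation with arc flows. Solve it and set $h_t=2L_t$. By Markov's inequality, at least half of the flow to $t$ uses paths of length at most $h_t$. Renormalizing this part gives a solution of (\ref{LP}) with edge variables $2x$. Now apply Theorem~\ref{thm:round}. The routing cost of the output is at most $2\sum_t\delta_tL_t$.
\end{proof}

\section{Length-Constrained Directed Steiner Forest}

We prove Theorem~\ref{thm:hard} by a reduction from Label Cover. An instance has left variables and right variables, each numbered $1,\dots,n_0$, an alphabet $\Sigma=\{0,\dots,q-1\}$, and a list of $m$ constraints. A constraint consists of a left variable $u$, a right variable $v$, and a set $R_{uv}\subseteq\Sigma^2$ of allowed label pairs. The \emph{value} is the largest fraction of constraints that one labeling satisfies. Let $N$ be the size of the instance, so $N\ge n_0,m,q$.

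\begin{theorem}[\cite{DS} and \cite{ALMSS,Raz}]\label{thm:lc}
For every $a>0$, it is NP-hard to distinguish value $1$ from value at most $1/\log^aN$. For every $\eps>0$, no polynomial-time algorithm distinguishes value $1$ from value at most $2^{-\log^{1-\eps}N}$, unless $\mathrm{NP}$ has quasi-polynomial-time algorithms.
\end{theorem}

If several constraints have the same pair $(u,v)$, we replace each by their intersection. This preserves value $1$ and never increases the value, so $R_{uv}$ is well defined.

We first build an instance with rational lengths and a separate bound for each demand. Section~\ref{sec:unit} removes both features.

\subsection{The Construction}

Set
\[
Q=q^2,\qquad M=4Q,\qquad H=(n_0+1)M,\qquad L=16Q^2H^2,\qquad\eta=\frac{Q^2}{L}=\frac1{16H^2}.
\]

\mypara{Gates.} A left variable $u$ has $Q$ \emph{gates}. Gate $i\in\{0,\dots,Q-1\}$ is the point $(0,uM+i)$, and its label is $i\bmod q$. A right variable $v$ has $2Q$ gates. Gate $j\in\{0,\dots,2Q-1\}$ is the point $(1,vM+j)$, and its label is $\lfloor j/q\rfloor\bmod q$. For each constraint $(u,v)$, draw a straight \emph{middle segment} from a gate of $u$ to a gate of $v$ whenever their labels form a pair in $R_{uv}$.

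\mypara{Demands.} There is a demand $(u,v,\sigma)$ for each constraint $(u,v)$ and each $\sigma\in\{0,\dots,Q-1\}$. Its \emph{slope} is $p=(v-u)M+\sigma$. Its source and sink are the points
\[
(-L,\ uM-pL)\qquad\text{and}\qquad(L+1,\ uM+p(L+1)).
\]
Draw segments from the source to all gates of $u$, and from all gates of $v$ to the sink. The length bound of this demand is $p^2(2L+1)+2\eta$.

\mypara{The digraph.} Identical segments are drawn once. Each segment spans one of the strips $-L\le x\le0$, $0\le x\le1$ and $1\le x\le L+1$, so distinct segments share at most one point. Place a vertex at each endpoint and each crossing, and direct all edges from left to right. The \emph{width} of an edge is its horizontal extent. An edge of width $w$ and slope $b$ has length $wb^2$ and cost $0$.

Finally, replace each gate by an edge of length and width $0$. Edges arriving from the left enter its first vertex, and edges going to the right leave its second. Its cost is the number of constraints containing its variable. The result is a planar acyclic digraph of polynomial size.

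\subsection{Analysis}

Consider a source-sink path for a demand $(u,v,\sigma)$ of slope $p$. It is the graph of a piecewise linear function $\varphi$ on $[-L,L+1]$ with average slope $p$. Its length is therefore
\[
\int\varphi'(x)^2\,dx\ =\ p^2(2L+1)+\int(\varphi'(x)-p)^2\,dx.
\]
Call the last integral the \emph{excess} of the path. The length bound says that the excess is at most $2\eta$. Call $i\in\{0,\dots,Q-1\}$ \emph{valid} for the demand if the labels of gate $i$ of $u$ and gate $i+\sigma$ of $v$ form a pair in $R_{uv}$.

\begin{claim}\label{clm:slope}
If $i$ is valid, then there is a path of excess at most $2\eta$ whose only gates are gate $i$ of $u$ and gate $i+\sigma$ of $v$. Conversely, every path of excess at most $4\eta$ uses these two gates for some valid $i$.
\end{claim}
\begin{proof}
For valid $i$, follow the three segments through the two gates. Their slopes are $p+i/L$, $p$ and $p-i/L$. The excess is $2i^2/L\le2\eta$.

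Now take a path of excess at most $4\eta$. It crosses the line $x=0$ at a gate. By the Cauchy--Schwarz inequality,
\[
|\varphi(0)-uM|=\Big|\int_{-L}^0(\varphi'(x)-p)\,dx\Big|\le\sqrt{4\eta L}=2Q.
\]
Since $M=4Q$, this gate belongs to $u$. Let it be gate $i$.

Middle segments have integer intercepts and integer slopes of absolute value less than $H$. So each vertex with $0\le x\le1$ has a rational $x$-coordinate with denominator less than $2H$. Hence each edge on a middle segment has width greater than $1/(4H^2)=4\eta$. One such edge with slope different from $p$ would already contribute more than $4\eta$ to the excess. The path therefore follows a single middle segment of slope $p$. This segment ends at gate $i+\sigma$ of $v$. It was drawn, so $i$ is valid.
\end{proof}

\begin{lemma}\label{lem:yes}
If the Label Cover instance has value $1$, then there is a feasible solution of cost $3qm$.
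\end{lemma}
\begin{proof}
Fix a satisfying labeling. Buy all edges of cost $0$, and all gates whose label equals the label of their variable. This takes $q$ gates of each left variable and $2q$ gates of each right variable, at total cost $3qm$.

Consider a demand $(u,v,\sigma)$, and let $a,b$ be the labels of $u,v$. As $d$ ranges over $0,\dots,q-1$, gate $i=a+qd$ of $u$ has label $a$. Gate $i+\sigma$ of $v$ has label $(d+\lfloor(a+\sigma)/q\rfloor)\bmod q$, which equals $b$ for one value of $d$. The corresponding $i$ is valid and both its gates are bought. By Claim~\ref{clm:slope}, the demand is satisfied.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose a subgraph of cost at most $3\alpha qm$ contains a path of excess at most $4\eta$ for every demand. Then the Label Cover instance has value at least $1/(18\alpha^2)$.
\end{lemma}
\begin{proof}
For each variable $z$, let $g_z$ be the number of its gates in the subgraph. Each variable that occurs in a constraint independently picks one of these gates uniformly at random, and takes its label.

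Fix a constraint $(u,v)$. By Claim~\ref{clm:slope}, for each $\sigma$ the subgraph contains a pair of gates $(i,i+\sigma)$ with allowed labels. Different values of $\sigma$ give different pairs. So the constraint is satisfied with probability at least $q^2/(g_ug_v)$.

The cost of the subgraph is the sum of $g_u+g_v$ over all constraints. Hence at least half of the constraints have $g_u+g_v\le6\alpha q$, and so $g_ug_v\le9\alpha^2q^2$. The expected fraction of satisfied constraints is at least $1/(18\alpha^2)$.
\end{proof}

\subsection{Undirected Graphs and Unit Lengths}\label{sec:unit}

All segment endpoints have integer coordinates of magnitude $\poly(N)$. So every edge other than a gate has width at least some $\omega\ge1/\poly(N)$. We modify the instance in three steps.

\begin{enumerate}
\item Let $\Lambda=(1+h_{\max})/\omega$, where $h_{\max}$ is the largest length bound. Add $\Lambda w$ to the length of each edge of width $w$, and add $\Lambda(2L+1)$ to each bound. For directed source-sink paths, the length and the bound increase equally. An undirected source-sink path that is not a directed one uses an edge of positive width backwards. Its total width is then at least $2L+1+2\omega$, so it exceeds its bound by more than $1$.
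\item Let $\xi=\eta/n'$, where $n'$ is the current number of vertices. Round each length up to a positive multiple of $\xi$. This lengthens each path by at most $\eta$. Add $\eta$ to each bound, and round the bound down to a multiple of $\xi$.
\item Give each demand a new source, joined to the old one by a pendant edge of cost $0$. Choose its length to be a positive multiple of $\xi$, so that all bounds become equal. Subdivide every edge into edges of length $\xi$, placing its cost on one of them, and rescale $\xi$ to $1$.
\end{enumerate}

The new instance is planar and acyclic, and has unit lengths and $n\le\poly(N)$ vertices. Every path that had excess at most $2\eta$ remains feasible. Every feasible path, directed or undirected, comes from a directed path of excess at most $3\eta$. So Lemmas~\ref{lem:yes} and \ref{lem:no} apply to both the directed and the undirected instance.

A true $\alpha$-approximation for either problem would therefore distinguish value $1$ from value less than $1/(18\alpha^2)$. Theorem~\ref{thm:hard} now follows from Theorem~\ref{thm:lc}, applied with $2a+1$ in place of $a$ and $\eps/2$ in place of $\eps$.

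\end{document}
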